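\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Baraglia's vanishing theorem]{A short proof of Baraglia's vanishing theorem for smooth families of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed, oriented, smooth $4$-manifold with $b_1(X)=0$. Baraglia showed that the top Stiefel-Whitney class of the bundle $H^+$ of a smooth family with fibre $X$ is zero if the monodromy preserves a Spin$^c$-structure of positive Dirac index, provided that the index is odd or the Spin$^c$-structure extends over the family. We give a short proof of both cases in which all of the analysis is linear elliptic theory. It uses no moduli space, no compactness or transversality theorem for the Seiberg-Witten equations and no Bauer-Furuta map. We also show that the first case follows from the second by a change of base of odd degree.
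\end{abstract}


\maketitle

\section{Introduction}

Donaldson's theorem \cite{don} says that the intersection form of a closed, smooth, negative definite $4$-manifold $X$ is diagonalisable. By a result of Elkies \cite{elk}, this amounts to the inequality $c(\Gamma)^2 \le \sigma(X)$ for all Spin$^c$-structures $\Gamma$, where $c(\Gamma)$ is the characteristic class of $\Gamma$ and $\sigma(X)$ is the signature. Extending work of Nakamura \cite{na1,na2}, Baraglia \cite{bar1} found a version of this inequality for families of indefinite $4$-manifolds, and deduced from it that many group actions on $H^2(X,\mathbb{Z})$ have no smooth realisation. In this paper we ask: {\em how much of Seiberg-Witten theory does Baraglia's theorem need?} We will see that the Weitzenb\"ock formula and linear elliptic theory are enough.\\

For a smooth fibre bundle $\mathbb{X} \to B$ with fibre $X$, let $T(\mathbb{X}/B)$ be the vertical tangent bundle and $H^+(\mathbb{X}/B) \to B$ the bundle of harmonic self-dual $2$-forms along the fibres. The following is \cite[Theorem 1.1]{bar1}, with the hypothesis $\dim B = d$ omitted as we have no need of it.

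\begin{theorem}\label{t:main}
Let $\pi : \mathbb{X} \to B$ be a smooth, fibrewise oriented family over a compact manifold, whose fibre $X$ is a compact oriented $4$-manifold with $b_1(X) = 0$ and $d = b^+(X) > 0$. Assume that the monodromy preserves a Spin$^c$-structure $\Gamma$ on $X$ with $c(\Gamma)^2 > \sigma(X)$, and that either
\begin{itemize}
\item[(1)]{$c(\Gamma)^2 - \sigma(X) = 8 \; ({\rm mod} \; 16)$, or}
\item[(2)]{$\Gamma$ extends to a Spin$^c$-structure on $T(\mathbb{X}/B)$.}
\end{itemize}
Then $w_d( H^+(\mathbb{X}/B) ) = 0$.
\end{theorem}

The proof in \cite{bar1} counts reducible points in the families Seiberg-Witten moduli space. It requires compactness of this space, transversality at the irreducibles, a second Sard-Smale argument at the reducibles, the Kuranishi model and a cobordism argument. Baraglia later gave another proof of case (2), in a stronger form \cite{bar2} (see also the survey \cite[\S 5]{kon}). That proof is a brief calculation in equivariant cohomology, but its input is the families Bauer-Furuta map \cite{bafu,szy,bako}. The construction of this map rests on the nonlinear a priori estimates for the monopole map and on a finite dimensional approximation of both the spinor and the connection. For case (1) we know of no earlier proof besides the original one.\\

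Our method is as follows. We replace the quadratic term of the Seiberg-Witten equations by a bounded function $\eta(\varphi)$ of the spinor $\varphi$, and use Hodge theory to write $\eta(\varphi)$ as the sum of a harmonic form and a term $d^+a(\varphi)$. The $1$-forms $a(\varphi)$ then obey a single bound, valid for {\em all} spinors. Consequently the error made in passing to finite dimensions is at most a small multiple of the norm of $\varphi$, and is absorbed directly by the Weitzenb\"ock formula. There is no need for a maximum principle, a nonlinear bootstrap or a limit of approximate solutions. The outcome is a nowhere vanishing section of $\mathcal{O}(1)^{\oplus n} \oplus H^+(\mathbb{X}/B)$ over a bundle of projective spaces of dimension at least $n$, which proves case (2). Case (1) requires no further estimates, because of the following result.

\begin{proposition}\label{p:base}
Under condition (1) of Theorem \ref{t:main}, every class in $H_d(B,\mathbb{Z}_2)$ has the form $f_*[B']$, where $B'$ is a closed $d$-manifold and $f : B' \to B$ is a smooth map such that the family $f^*\mathbb{X} \to B'$ satisfies condition (2).
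\end{proposition}

Several of the ingredients are borrowed. The idea of making the quadratic term bounded is due to Furuta and Matsuo, who used it to study LeBrun's curvature inequalities. Our Lemma \ref{l:estimate} is a version for arbitrary spinors of their bounds for solutions \cite[\S 2.3]{fuma}. The strategy of reducing to a Borsuk-Ulam theorem in finite dimensions is Furuta's \cite{fur}, and was applied to Donaldson's theorem in \cite{bafu}. We stabilise the Dirac operators as in \cite{atsi}. Our final characteristic class calculation is the usual one for parametrised Borsuk-Ulam theorems \cite{dold} and is close to that of \cite{bar2}. Proposition \ref{p:base} starts from the local Spin$^c$-structures of \cite[\S 2.2]{bar1} and uses the principle, found in Atiyah-Segal \cite[\S 3]{atse}, that the index of a projective family of Fredholm operators annihilates its twisting class. What we add is the direct passage from the bounded nonlinearity to finite dimensions, and the reduction of (1) to (2).\\

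The paper is organised as follows. Section \ref{sec:dirac} begins with the standard facts that we assume. Proposition \ref{p:base} is proved in \ref{sec:base}. The proof of case (2) is independent of it and consists of two lemmas, given in \ref{sec:estimates}, followed by the argument of \ref{sec:vanishing}.

\section{Families of Dirac operators}\label{sec:dirac}

As in \cite{bar1}, the manifolds $X$ and $B$ are closed and $X$ is connected. Fix a metric on $T(\mathbb{X}/B)$ and write $X_b = \pi^{-1}(b)$. All forms, connections and differential operators are taken along the fibres. We write $\langle \; , \; \rangle$ for the $L^2$ inner product on $X_b$, complex linear in the first variable, $\| \; \|$ for the $L^2$-norm and $\| \; \|_1$ for the $L^2_1$-norm.

We use the Fredholm property, estimates and regularity for linear elliptic operators, Rellich's lemma and the Sobolev embeddings $L^2_1 \subset L^4$ and $L^8_1 \subset C^0$ in dimension $4$ (see \cite[\S 1.2]{nic}). As $B$ is compact, the constants involved can be taken independent of $b$. Let $P$ be the projection to harmonic forms and $G = (\Delta + P)^{-1} - P$ the Green's operator of the Hodge Laplacian. The spaces of harmonic forms have constant dimension, so in a local trivialisation of the family $P$ and $G : L^p_k \to L^p_{k+2}$ depend smoothly on $b$, for $1<p<\infty$. On self-dual $2$-forms $\Delta = 2d^+d^*$, so every such form $\eta$ decomposes as
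\begin{equation}\label{equ:hodge}
\eta = P\eta + d^+( 2d^*G\eta ).
\end{equation}

Let $S^\pm$ be the spinor bundles of a Spin$^c$-structure $\Gamma$ on a fibre. Clifford multiplication identifies imaginary self-dual $2$-forms with trace-free Hermitian endomorphisms of $S^+$. A Spin$^c$-connection $\nabla$ has a Dirac operator $D$ from $S^+$ to $S^-$, whose complex index is
\[
m = \frac{c(\Gamma)^2 - \sigma(X)}{8}.
\]
Let $F$ be the curvature induced on $\det S^+$. Adding an imaginary $1$-form $a$ to $\nabla$ adds $2da$ to $F$, and the Weitzenb\"ock formula for $\nabla + a$ reads
\begin{equation}\label{equ:weitz}
\| D\varphi + a \cdot \varphi \|^2 = \| \nabla \varphi + a \otimes \varphi \|^2 + \langle K\varphi , \varphi \rangle + \langle d^+a \cdot \varphi , \varphi \rangle.
\end{equation}
Here $K = \frac{1}{4}s + \frac{1}{2}F^+$, with $s$ the scalar curvature, is a Hermitian endomorphism of $S^+$ which does not depend on $a$. These facts can be found in \cite{mor}. In Theorem \ref{t:main} we have $m>0$, and condition (1) says that $m$ is odd.

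\subsection{Spin$^c$-structures and change of base}\label{sec:base}

A monodromy invariant Spin$^c$-structure $\Gamma$ gives an isomorphism class $\Gamma_b$ of Spin$^c$-structures on each $X_b$, locally constant in $b$. To say that $\Gamma$ extends is to say that some Spin$^c$-structure on $T(\mathbb{X}/B)$ restricts to $\Gamma_b$ for all $b$.

Recall that for a smooth family $D$ of Dirac operators, the lines
\[
\wedge^{top} \operatorname{Ker} D_b \otimes ( \wedge^{top} \operatorname{Coker} D_b )^*
\]
form a smooth line bundle $\det D$ on the base, naturally with respect to isomorphisms of families \cite[\S 9.7]{bgv}. Multiplication of $S^\pm$ by a scalar $\lambda$ acts on $\det D$ as $\lambda^m$.

\begin{lemma}\label{l:obstruction}
Suppose that $b_1(X) = 0$ and that $\Gamma$ is monodromy invariant with $m > 0$. There is a class $u \in H^2(B , \mathbb{Z}_m)$ such that $\Gamma$ extends over $f^*\mathbb{X}$ for every smooth map $f : B' \to B$ with $f^*u = 0$.
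\end{lemma}
\begin{proof}
Take an open cover $\{ U_\alpha \}$ of $B$ all of whose non-empty finite intersections are contractible. The family is trivial over $U_\alpha$, so $\Gamma$ extends there to a Spin$^c$-structure $S_\alpha$. Choose a smooth family of Spin$^c$-connections $\nabla_\alpha$ on $S_\alpha$. By subtracting $\frac{1}{2}d^*GF$ we arrange that the curvature $F$ is harmonic on every fibre.

Since $\pi^{-1}(U_\alpha \cap U_\beta)$ deformation retracts to a fibre, there is an isomorphism $g_{\alpha\beta} : S_\beta \to S_\alpha$ over it. The $1$-form $g_{\alpha\beta}^*\nabla_\alpha - \nabla_\beta$ is closed, because its differential is harmonic. As $b_1(X) = 0$, it equals $i \, d\theta$ for a real function $\theta$, which is smooth in $b$ if we take it to have mean zero on each fibre. Replacing $g_{\alpha\beta}$ by $e^{-i\theta}g_{\alpha\beta}$, we may assume that $g_{\alpha\beta}$ preserves the connections. Then
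\[
g_{\alpha\beta} \, g_{\beta\gamma} = \lambda_{\alpha\beta\gamma} \, g_{\alpha\gamma}
\]
for a cocycle $\lambda$ of $U(1)$-valued functions which are constant along the fibres.

Trivialise $\det D_\alpha$ over $U_\alpha$. The map $g_{\alpha\beta}$ intertwines the Dirac operators, so it acts on determinant lines by a function $\delta_{\alpha\beta} : U_\alpha \cap U_\beta \to \mathbb{C}^*$. Multiplying $g_{\alpha\beta}$ by a smooth $m$-th root of $|\delta_{\alpha\beta}|/\delta_{\alpha\beta}$, we may assume that $\delta_{\alpha\beta} > 0$. Now $\lambda_{\alpha\beta\gamma}^m = \delta_{\alpha\beta}\delta_{\beta\gamma}/\delta_{\alpha\gamma}$ is positive and of modulus one, hence equal to $1$. Thus $\lambda$ is a \v{C}ech cocycle with values in the group $\mathbb{Z}_m$ of $m$-th roots of unity. Let $u$ be its class.

If $f^*u = 0$, then $f^*\lambda$ is a coboundary on some refinement of $\{ f^{-1}(U_\alpha) \}$. After multiplication by roots of unity the maps $f^*g_{\alpha\beta}$ therefore satisfy the cocycle condition, and they glue the $f^*S_\alpha$ to an extension of $\Gamma$.
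\end{proof}

\begin{proof}[Proof of Proposition \ref{p:base}]
Regard $u$ as a map $B \to K(\mathbb{Z}_m , 2)$ and let $q : Y \to B$ be the pullback of the path fibration, so that $q^*u = 0$. The fibre of $q$ is a $K(\mathbb{Z}_m , 1)$, which has the mod $2$ homology of a point because $m$ is odd. Hence $q$ is an isomorphism on mod $2$ homology. By Thom's theorem \cite{thom}, every mod $2$ homology class of a space is the image of the fundamental class of a closed smooth manifold. So any class in $H_d(B , \mathbb{Z}_2)$ is represented by a composition $B' \to Y \to B$. Let $f$ be a smooth map homotopic to this composition. Then $f^*u = 0$ and Lemma \ref{l:obstruction} applies.
\end{proof}

\subsection{Two estimates}\label{sec:estimates}

Suppose now that $T(\mathbb{X}/B)$ has a Spin$^c$-structure, with spinor bundles $S^\pm \to \mathbb{X}$. Fix a smooth family of Spin$^c$-connections $\nabla$ and put $\tau = 1 + \sup_{\mathbb{X}} |K|$, where $|K|$ is the operator norm. For a smooth section $\varphi$ of $S^+$ over $X_b$, let $\eta(\varphi)$ be the imaginary self-dual $2$-form which acts on $S^+$ as the trace-free Hermitian endomorphism
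\[
\tau \, \frac{ 2 \varphi \otimes \varphi^* - |\varphi|^2 Id }{ 1 + |\varphi|^2 }.
\]
This endomorphism has norm less than $\tau$, and at every point
\begin{equation}\label{equ:positive}
( \eta(\varphi) \cdot \varphi , \varphi ) = \frac{ \tau |\varphi|^4 }{ 1 + |\varphi|^2 } \ge \tau ( |\varphi|^2 - 1 ).
\end{equation}
Guided by (\ref{equ:hodge}), we define
\[
h(\varphi) = iP\eta(\varphi) \in H^+(X_b), \qquad a(\varphi) = 2d^*G\eta(\varphi).
\]
Both are unchanged when $\varphi$ is multiplied by a constant in $U(1)$.

\begin{lemma}\label{l:estimate}
There is a constant $C$, independent of $b$ and $\varphi$, such that:
\begin{itemize}
\item[(i)]{$\| a(\varphi) \cdot \varphi \|_1 \le C \| \varphi \|_1$.}
\item[(ii)]{If $h(\varphi) = 0$, then $\| \varphi \|_1 \le C + C \| D\varphi + a(\varphi) \cdot \varphi \|$.}
\end{itemize}
\end{lemma}
\begin{proof}
Write $a = a(\varphi)$. The forms $\eta(\varphi)$ are uniformly bounded and $d^*G$ is bounded from $L^8$ to $L^8_1$. Hence $\sup |a|$ and $\| \nabla a \|_{L^4}$ are bounded independently of $b$ and $\varphi$. By the Leibniz rule, $\| a \cdot \varphi \|_1$ is at most a constant times
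\[
\sup |a| \, \| \varphi \|_1 + \| \nabla a \|_{L^4} \| \varphi \|_{L^4},
\]
and (i) follows from the embedding $L^2_1 \subset L^4$.

If $h(\varphi) = 0$, then $d^+a = \eta(\varphi)$ by (\ref{equ:hodge}). Substituting (\ref{equ:positive}) and $|K| \le \tau - 1$ into (\ref{equ:weitz}) gives
\[
\| \nabla \varphi + a \otimes \varphi \|^2 + \| \varphi \|^2 \le \| D\varphi + a \cdot \varphi \|^2 + \tau \operatorname{vol}(X_b).
\]
Since $\| \nabla \varphi \| \le \| \nabla \varphi + a \otimes \varphi \| + \sup |a| \, \| \varphi \|$, this proves (ii).
\end{proof}

The second estimate is Rellich's lemma with parameters.

\begin{lemma}\label{l:approx}
For any $\epsilon > 0$ there are smooth sections $\psi_1 , \dots , \psi_n$ of $S^- \to \mathbb{X}$ such that, for all $b \in B$ and $\psi \in L^2_1(X_b , S^-)$,
\[
\Big\| \psi - \sum_{j=1}^n \langle \psi , \psi_j \rangle \psi_j \Big\| \le \epsilon \| \psi \|_1.
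\]
\end{lemma}
\begin{proof}
Cover $B$ by the interiors of finitely many closed balls $B_\alpha$. Over $B_\alpha$, trivialise the family and identify $S^-$ with the pullback of a Hermitian bundle on $X$. If we rescale this identification by the square root of the ratio of the volume forms, then the $L^2$ inner product does not depend on $b \in B_\alpha$, while the $L^2_1$-norms are uniformly equivalent. Choose an $L^2$-orthonormal basis of smooth sections $e_{\alpha,1} , e_{\alpha,2} , \dots$. The projections to the span of the first $N$ of these converge to the identity uniformly on compact subsets of $L^2$, and the unit ball of $L^2_1$ is precompact in $L^2$. So for $N$ large this projection $\Pi_\alpha$ satisfies $\| \psi - \Pi_\alpha \psi \| \le \epsilon \| \psi \|_1$ for all $b \in B_\alpha$.

Take smooth real functions $\chi_\alpha$ on $B$, supported in the interior of $B_\alpha$, with $\sum \chi_\alpha^2 = 1$. Let the $\psi_j$ be the sections $\chi_\alpha e_{\alpha,k}$ with $k \le N$. Then $\sum_j \langle \psi , \psi_j \rangle \psi_j$ is the convex combination $\sum_\alpha \chi_\alpha^2 \Pi_\alpha \psi$, and the estimate follows.
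\end{proof}

\subsection{The vanishing theorem}\label{sec:vanishing}

We can now prove case (2), for which no assumption on $b_1(X)$ is needed.

\begin{theorem}\label{t:spinc}
If $T(\mathbb{X}/B)$ has a Spin$^c$-structure whose Dirac operators have index $m > 0$, then $w_d( H^+(\mathbb{X}/B) ) = 0$, where $d = b^+(X)$.
\end{theorem}
\begin{proof}
Let $C \ge 1$ be as in Lemma \ref{l:estimate}. By the elliptic estimate for $D^*$ we may enlarge $C$ so that $\| \psi \|_1 \le C \| \psi \|$ whenever $D_b^*\psi = 0$. Apply Lemma \ref{l:approx} with $\epsilon = 1/(2C^2)$ and consider the Fredholm operators
\[
L^2_1(X_b , S^+) \oplus \mathbb{C}^n \to L^2(X_b , S^-), \qquad (\varphi , z) \mapsto D\varphi + \sum_j z_j \psi_j,
\]
which have index $m+n$. They are surjective. Indeed, if $\psi$ is orthogonal to the image then $D^*\psi = 0$ and $\langle \psi , \psi_j \rangle = 0$ for all $j$, so that $\| \psi \| \le \epsilon \| \psi \|_1 \le \frac{1}{2} \| \psi \|$. Their kernels therefore form a complex vector bundle $V \to B$ of rank $m+n$. By elliptic regularity $V$ has local frames whose spinor components are smooth on the total space of the family. So we obtain smooth maps
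\begin{align*}
h &: V \to H^+(\mathbb{X}/B), & h(\varphi , z) &= h(\varphi), \\
r &: V \to \mathbb{C}^n, & r_j(\varphi , z) &= z_j - \langle a(\varphi) \cdot \varphi , \psi_j \rangle.
\end{align*}

We claim that the common zeros of $h$ and $r$ form a bounded subset of $V$. Let $(\varphi , z)$ be such a zero and write $a = a(\varphi)$. From the definitions of $V$ and $r$,
\[
D\varphi + a \cdot \varphi = a \cdot \varphi - \sum_j \langle a \cdot \varphi , \psi_j \rangle \psi_j.
\]
By Lemma \ref{l:approx} and Lemma \ref{l:estimate} (i), the right hand side has $L^2$-norm at most $\epsilon C \| \varphi \|_1$. Lemma \ref{l:estimate} (ii) now gives
\[
\| \varphi \|_1 \le C + \epsilon C^2 \| \varphi \|_1 = C + \tfrac{1}{2} \| \varphi \|_1.
\]
Hence $\| \varphi \|_1 \le 2C$ and $|z_j| \le 2C^2 \| \psi_j \|$, which proves the claim.

It follows that $(r , h)$ has no zeros on a sphere bundle in $V$ of sufficiently large radius. Under scalar multiplication by $U(1)$, the map $r$ is equivariant and $h$ is invariant. So $(r , h)$ descends to a nowhere vanishing section of
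\[
\mathcal{O}(1)^{\oplus n} \oplus p^* H^+(\mathbb{X}/B)
\]
over the projective bundle $p : \mathbb{P}(V) \to B$. The top Stiefel-Whitney class of this bundle must then be zero, that is,
\[
x^n \, p^* w_d( H^+(\mathbb{X}/B) ) = 0, \qquad \text{where } x = w_2( \mathcal{O}(1) ).
\]
By the Leray-Hirsch theorem, $H^*( \mathbb{P}(V) , \mathbb{Z}_2 )$ is a free $H^*(B , \mathbb{Z}_2)$-module with basis $1 , x , \dots , x^{m+n-1}$. Since $m > 0$, the class $x^n$ belongs to this basis, and so $w_d( H^+(\mathbb{X}/B) ) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Case (2) follows from Theorem \ref{t:spinc}. In case (1), let $\xi \in H_d(B , \mathbb{Z}_2)$ and write $\xi = f_*[B']$ as in Proposition \ref{p:base}. With the pullback metric we have $H^+( f^*\mathbb{X}/B' ) = f^* H^+(\mathbb{X}/B)$, so Theorem \ref{t:spinc} applied to $f^*\mathbb{X}$ gives $f^* w_d( H^+(\mathbb{X}/B) ) = 0$. Thus $w_d( H^+(\mathbb{X}/B) )$ evaluates to zero on every $\xi$, and is therefore zero.
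\end{proof}

\begin{remark}
The proof of Theorem \ref{t:spinc} does not use $d > 0$. If $b^+(X) = 0$ and $B$ is a point, then its conclusion $w_0 = 0$ is absurd, so no Spin$^c$-structure on $X$ has $m > 0$. We recover in this way the inequality $c(\Gamma)^2 \le \sigma(X)$ and hence, by \cite{elk}, Donaldson's theorem.
\end{remark}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{atse}M. F. Atiyah, G. Segal, Twisted $K$-theory, {\em Ukr. Mat. Visn.} {\bf 1} (2004), no. 3, 287-330; arXiv:math/0407054.
\bibitem{atsi}M. F. Atiyah, I. M. Singer, The index of elliptic operators. IV, {\em Ann. of Math.} (2) {\bf 93} (1971), 119-138.
\bibitem{bar1}D. Baraglia, Obstructions to smooth group actions on $4$-manifolds from families Seiberg-Witten theory, {\em Adv. Math.} {\bf 354} (2019), 106730; arXiv:1805.07860.
\bibitem{bar2}D. Baraglia, Constraints on families of smooth $4$-manifolds from Bauer-Furuta invariants, {\em Algebr. Geom. Topol.} {\bf 21} (2021), no. 1, 317-349; arXiv:1907.03949.
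\bibitem{bako}D. Baraglia, H. Konno, On the Bauer-Furuta and Seiberg-Witten invariants of families of $4$-manifolds, {\em J. Topol.} {\bf 15} (2022), no. 2, 505-586.
\bibitem{bafu}S. Bauer, M. Furuta, A stable cohomotopy refinement of Seiberg-Witten invariants. I, {\em Invent. Math.} {\bf 155} (2004), no. 1, 1-19.
\bibitem{bgv}N. Berline, E. Getzler, M. Vergne, {\em Heat kernels and Dirac operators}. Grundlehren der Mathematischen Wissenschaften, 298. Springer, Berlin, 1992.
\bibitem{dold}A. Dold, Parametrized Borsuk-Ulam theorems, {\em Comment. Math. Helv.} {\bf 63} (1988), no. 2, 275-285.
\bibitem{don}S. K. Donaldson, An application of gauge theory to four-dimensional topology, {\em J. Differential Geom.} {\bf 18} (1983), no. 2, 279-315.
\bibitem{elk}N. D. Elkies, A characterization of the $\mathbb{Z}^n$ lattice, {\em Math. Res. Lett.} {\bf 2} (1995), no. 3, 321-326.
\bibitem{fur}M. Furuta, Monopole equation and the $\frac{11}{8}$-conjecture, {\em Math. Res. Lett.} {\bf 8} (2001), no. 3, 279-291.
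\bibitem{fuma}M. Furuta, S. Matsuo, The perturbation of the Seiberg-Witten equations revisited, {\em J. Math. Soc. Japan} {\bf 68} (2016), no. 4, 1655-1668; arXiv:1405.1219.
\bibitem{kon}H. Konno, Gauge theory for families, arXiv:2604.15071 (2026).
\bibitem{mor}J. W. Morgan, {\em The Seiberg-Witten equations and applications to the topology of smooth four-manifolds}. Mathematical Notes, 44. Princeton University Press, Princeton, NJ, 1996.
\bibitem{na1}N. Nakamura, The Seiberg-Witten equations for families and diffeomorphisms of $4$-manifolds, {\em Asian J. Math.} {\bf 7} (2003), no. 1, 133-138; correction, {\bf 9} (2005), no. 2, 185-186.
\bibitem{na2}N. Nakamura, Smoothability of $\mathbb{Z} \times \mathbb{Z}$-actions on $4$-manifolds, {\em Proc. Amer. Math. Soc.} {\bf 138} (2010), no. 8, 2973-2978.
\bibitem{nic}L. I. Nicolaescu, {\em Notes on Seiberg-Witten theory}. Graduate Studies in Mathematics, 28. American Mathematical Society, Providence, RI, 2000.
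\bibitem{szy}M. Szymik, Characteristic cohomotopy classes for families of $4$-manifolds, {\em Forum Math.} {\bf 22} (2010), no. 3, 509-523.
\bibitem{thom}R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, {\em Comment. Math. Helv.} {\bf 28} (1954), 17-86.

\end{thebibliography}

\end{document}
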